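\documentclass{amsart}

\usepackage{mathptmx, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}

\begin{document}

\title[A counting proof for generalized binomial edge ideals]{A counting proof that generalized binomial edge ideals are Cartwright-Sturmfels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized binomial edge ideal of a graph is generated by those $2$-minors of a matrix of variables whose two columns form an edge. Conca, De Negri and Welker \cite{CDW} proved that it is Cartwright-Sturmfels and determined its multigraded generic initial ideal, by reduction to the known case of the complete graph. We give a short direct proof of both statements, in every characteristic. The first follows by counting monomials in each multidegree, and the second by writing down one determinant for each generator. No earlier result on determinantal or Cartwright-Sturmfels ideals is used.
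\end{abstract}

\maketitle

\section{Introduction}

A radical initial ideal retains much of the homological information of the ideal it comes from, including depth and regularity \cite{CoVa}. For the Cartwright-Sturmfels ideals of Conca, De Negri and Gorla \cite{CDG2}, all initial ideals are radical. Yet the condition defining them is numerical: the ideal must have the multigraded Hilbert function of a radical Borel-fixed ideal.

The binomial edge ideals of \cite{HHHKR,Ohtani} belong to this class, by a Gr\"obner basis computation given in \cite{CDG4} and corrected in \cite{CDG5}. Rauh \cite{Rauh} extended their definition from matrices with two rows to matrices with $m$ rows. In \cite[Theorem 5.1]{CDW}, Conca, De Negri and Welker showed that Rauh's ideals $I_G(m)$ are Cartwright-Sturmfels too, and found the generators of their generic initial ideals.

Their proof, the only one we know for arbitrary $m$ and $G$, has three layers. The first is the theorem for the ideal of all $2$-minors, due to Conca \cite{Conca} and to Cartwright and Sturmfels \cite{CS}. It was reproved in \cite{CDG3} by means of the rigidity theorem for radical Borel-fixed ideals \cite[Theorem 3.5]{CDG1}. The second is a transfer principle for certain subideals of a Cartwright-Sturmfels ideal, based on Buchberger's criterion \cite[Lemma 4.1, Proposition 4.2]{CDW}. The third identifies $I_G(m)$ with such a subideal, by Laplace expansion and induction along paths.

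The purpose of this note is to show that no reduction is needed, because an arbitrary graph can be handled directly with the effort that the complete graph alone requires. In each multidegree, the monomials modulo $I_G(m)$ and the monomials outside the expected generic initial ideal are counted by the same product of binomial coefficients (Lemmas \ref{lem:I} and \ref{lem:J}). This is already the Cartwright-Sturmfels property. A determinant then exhibits each expected generator as an initial monomial (Lemma \ref{lem:det}), and the full statement follows (Theorem \ref{main}). From the theory of Gr\"obner bases we use only that an ideal and its initial ideal have the same Hilbert function.

The closest earlier arguments concern the complete graph. Comparing Hilbert functions is the method of \cite[Sections 4 and 5]{CDG3}, and Lemma \ref{lem:J} is a bijective version, for graphs, of the count in \cite[Lemma 4.1]{CDG3}. Lemma \ref{lem:I} uses the standard view of binomials as moves between monomials \cite[Chapters 4 and 5]{St}. For the complete graph, the inclusion in Lemma \ref{lem:det} is the first step in the proof of \cite[Theorem 5.1]{Conca}. It is derived there from the same spanning property of general linear forms that we use, through an induction and the primary decomposition of products of linear ideals. We apply the classical determinant trick instead. Similar determinants occur as equations of multiview varieties \cite{AST,CDG4}.

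\section{Cartwright-Sturmfels ideals}
\label{sec:CS}

Fix an infinite field $K$ and positive integers $m,n$. We grade $S=K[x_{ij} : i\in[m],\ j\in[n]]$ by $\deg x_{ij}=e_j\in\ZZ^n$, and call $i$ the row index and $j$ the column index of $x_{ij}$. The Hilbert function of a $\ZZ^n$-graded quotient $S/I$ is $a\mapsto\dim_K(S/I)_a$, for $a\in\NN^n$. For every term order $>$, the monomials outside $\ini_>(I)$ form a basis of $S/I$ \cite[Theorem 15.3]{E}, so $S/I$ and $S/\ini_>(I)$ have the same Hilbert function.

An element $g=(g_1,\dots,g_n)$ of $\GL_m(K)^n$ acts on $S$ as the graded automorphism
\[
x_{ij}\longmapsto \sum_{k=1}^m (g_j)_{ki}\,x_{kj}.
\]
An ideal is Borel-fixed if it is stable under every $g$ whose components are upper triangular.

\begin{definition}[\cite{CDG2}]
\label{def:CS}
A $\ZZ^n$-graded ideal $I\subseteq S$ is called Cartwright-Sturmfels (CS) when $S/I$ and $S/J$ have equal Hilbert functions for some radical Borel-fixed monomial ideal $J$.
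\end{definition}

\begin{definition}
\label{def:gin}
We say that $J$ is the $\ZZ^n$-graded generic initial ideal of $I$ for the term order $>$, and write $J=\gin_>(I)$, when $\ini_>(gI)=J$ for all $g$ in a non-empty Zariski open subset of $\GL_m(K)^n$.
\end{definition}

Any two non-empty open subsets meet, so at most one ideal $J$ has this property.

\section{A counting argument}
\label{sec:count}

Let $G=([n],E)$ be a simple graph, and let $G_A$ be the subgraph induced on $A\subseteq[n]$. From now on $I$ is the generalized binomial edge ideal
\[
I=I_G(m)=\big(\,x_{ij}x_{i'k}-x_{i'j}x_{ik}\ :\ i,i'\in[m],\ \{j,k\}\in E\,\big),
\]
and $J$ is the ideal generated by the monomials
\begin{equation}
\label{eq:gens}
\prod_{j\in A}x_{i_jj}\qquad\text{with $G_A$ connected,}\quad i_j\in[m],\quad \sum_{j\in A}(m-i_j)\geq m .
\end{equation}

For $a\in\NN^n$ put $\supp(a)=\{j: a_j>0\}$, and let $\cC(a)$ be the set of connected components of $G_{\supp(a)}$, regarded as sets of vertices. Set
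\[
a(C)=\sum_{j\in C}a_j\qquad\text{and}\qquad h(a)=\prod_{C\in\cC(a)}\binom{a(C)+m-1}{m-1}.
\]
We show that $h$ is the Hilbert function of both $S/I$ and $S/J$.

Modulo $I$, a monomial of degree $a$ only remembers which row indices occur in each component, and how often. To say this precisely, take new variables $z_{iC}$ and consider the linear map
\[
\pi_a:S_a\longrightarrow K[z_{iC} : i\in[m],\ C\in\cC(a)]
\]
given by substituting $z_{iC}$ for $x_{ij}$ whenever $j\in C$.

\begin{lemma}
\label{lem:I}
For every $a\in\NN^n$ one has $I_a=\ker\pi_a$ and $\dim_K(S/I)_a=h(a)$.
\end{lemma}

\begin{proof}
Adjacent vertices of $\supp(a)$ lie in the same component, so $I_a\subseteq\ker\pi_a$.

Since $\pi_a$ sends monomials to monomials, its kernel is spanned by differences of monomials with equal image. Write the monomials of degree $a$ as $x_{i_1j_1}\cdots x_{i_dj_d}$, with one fixed list $j_1,\dots,j_d$. Two of them have equal image exactly when one arises from the other by permuting the row indices within each set of positions $P_C=\{p: j_p\in C\}$. Join the positions $p$ and $q$ if $j_p=j_q$ or $\{j_p,j_q\}\in E$. In either case, swapping $i_p$ and $i_q$ does not change the monomial modulo $I$. Each $P_C$ is now a connected graph, and the transpositions along the edges of a connected graph generate all permutations of its vertices. Hence $\ker\pi_a\subseteq I_a$.

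The image of $\pi_a$ is spanned by the monomials that have degree $a(C)$ in $z_{1C},\dots,z_{mC}$ for every $C$. There are $h(a)$ of these.
\end{proof}

\begin{lemma}
\label{lem:J}
For every $a\in\NN^n$ one has $\dim_K(S/J)_a=h(a)$.
\end{lemma}

\begin{proof}
Let $u$ be a monomial of degree $a$. For $j\in\supp(a)$ let $\mu_j$ be the least $i$ such that $x_{ij}$ divides $u$. If a monomial \eqref{eq:gens} divides $u$, then $A$ lies in a single $C\in\cC(a)$ and $i_j\geq\mu_j$ for $j\in A$. In that case the divisor $\prod_{j\in C}x_{\mu_jj}$ of $u$ is also of the form \eqref{eq:gens}. Therefore
\begin{equation}
\label{eq:standard}
u\notin J\quad\Longleftrightarrow\quad \sum_{j\in C}(m-\mu_j)\leq m-1\ \text{ for all } C\in\cC(a).
\end{equation}
Let $r_1\geq\dots\geq r_{a_j}=\mu_j$ be the row indices of the factors of $u$ in column $j$, and encode them by their \emph{gaps}
\[
m-r_1,\quad r_1-r_2,\quad\dots,\quad r_{a_j-1}-r_{a_j}.
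\]
This is a bijection from the monomials of degree $a_j$ in column $j$ to the sequences of $a_j$ non-negative integers with sum at most $m-1$, and the sum of the gaps is $m-\mu_j$. By \eqref{eq:standard}, choosing $u\notin J$ thus amounts to choosing, for each $C\in\cC(a)$, a sequence of $a(C)$ non-negative integers with sum at most $m-1$. For each $C$ there are $\binom{a(C)+m-1}{m-1}$ such sequences.
\end{proof}

\section{A determinantal construction}
\label{sec:det}

Let $U$ be the set of all $g\in\GL_m(K)^n$ such that every maximal minor of the $m\times mn$ matrix $(g_1^{-1}\mid\dots\mid g_n^{-1})$ is non-zero. It is Zariski open. It is non-empty, since this matrix can be taken to be a Vandermonde matrix with $mn$ distinct nodes.

\begin{lemma}
\label{lem:det}
Let $g\in U$, and let $>$ be a term order with $x_{1j}>\dots>x_{mj}$ for all $j$. Then $J\subseteq\ini_>(gI)$.
\end{lemma}

\begin{proof}
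Let $\pi:S\to K[z_1,\dots,z_m]$ be the $K$-algebra map $x_{ij}\mapsto z_i$, and put $\varphi=\pi\circ g^{-1}$. The coefficient vector of $\varphi(x_{ij})$ is the $i$-th column of $g_j^{-1}$. So the images under $\varphi$ of any $m$ distinct variables span all linear forms in $z_1,\dots,z_m$.

Let $u=\prod_{j\in A}x_{i_jj}$ be as in \eqref{eq:gens}. For $j\in A$ let $V_j$ be the span of the $m-i_j$ variables $x_{ij}$ with $i>i_j$. Altogether these are at least $m$ variables. Hence for each $k\in A$ we can write
\[
\varphi(x_{i_kk})=\sum_{j\in A}\varphi(v_{kj})\qquad\text{with } v_{kj}\in V_j .
\]
With $\delta_{kj}$ the Kronecker symbol, set
\[
f_u=\det\big(\delta_{kj}\,x_{i_jj}-v_{kj}\big)_{k,j\in A}.
\]
The entries in column $j$ of this matrix have degree $e_j$, so $f_u$ has degree $a=\sum_{j\in A}e_j$. After applying $\varphi$, the entries of each row add up to zero, so $\pi(g^{-1}f_u)=\varphi(f_u)=0$. As $G_A$ is connected, $\pi_a$ is the restriction of $\pi$ to $S_a$, with $z_{iA}=z_i$. Lemma \ref{lem:I} now gives $g^{-1}f_u\in I$, that is, $f_u\in gI$.

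In the expansion of the determinant, $u$ has coefficient $1$. Every other monomial arises from $u$ by replacing one or more variables by smaller variables of the same column. Thus $\ini_>(f_u)=u$.
\end{proof}

\section{Generalized binomial edge ideals}
\label{sec:main}

The three lemmas give the theorem of Conca, De Negri and Welker.

\begin{theorem}[{\cite[Theorem 5.1]{CDW}}]
\label{main}
For every graph $G=([n],E)$ and every $m$, the ideal $I_G(m)$ is CS. For every term order with $x_{1j}>\dots>x_{mj}$ for all $j\in[n]$, the ideal $\gin_>(I_G(m))$ is generated by the monomials $\prod_{j\in A}x_{i_jj}$ such that
\[
A\subseteq[n],\qquad G_A\text{ is connected},\qquad i_j\in[m],\qquad \sum_{j\in A}i_j\leq m(|A|-1).
\]
\end{theorem}

\begin{proof}
These are the monomials \eqref{eq:gens}, which generate $J$. They are squarefree, so $J$ is radical. Decreasing a row index in one of them gives another, so $J$ is Borel-fixed. By Lemmas \ref{lem:I} and \ref{lem:J}, $S/I$ and $S/J$ both have Hilbert function $h$. Hence $I$ is CS.

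For $g\in U$ we have $J\subseteq\ini_>(gI)$ by Lemma \ref{lem:det}. Since $S/\ini_>(gI)$ also has Hilbert function $h$, the inclusion is an equality. Hence $\gin_>(I)=J$.
\end{proof}

The proof also makes the word ``generic'' explicit. The open set $U$ depends neither on the graph nor on the term order. For $g\in U$, the determinants $f_u$ form a Gr\"obner basis of $gI_G(m)$ for all the term orders in the theorem at once.

\begin{example}
Let $m=3$ and let $G$ be the path with edges $\{1,2\}$ and $\{2,3\}$. The minimal generators of $J$ are the quadrics $x_{1j}x_{1k}$, $x_{1j}x_{2k}$, $x_{2j}x_{1k}$ for the two edges $\{j,k\}$, and the cubics
\[
x_{11}x_{32}x_{13},\qquad x_{11}x_{32}x_{23},\qquad x_{21}x_{32}x_{13},\qquad x_{21}x_{22}x_{23}.
\]
In degree $a=(2,1,0)$ there is one component, and $S_a$ contains $18$ monomials. Modulo $I$ they fall into $10$ classes, one for each cubic monomial in three variables. Likewise $10$ of them lie outside $J$, one for each triple of gaps with sum at most $2$. For instance, $x_{31}x_{21}\cdot x_{22}$ has gaps $(0,1,1)$ and is not in $J$, whereas $x_{31}x_{21}\cdot x_{12}$ has gaps $(0,1,2)$ and is in $J$.
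\end{example}

\end{document}
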